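\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\MN}{\mathcal{N}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\MI}{\mathcal{I}}
\newcommand{\ML}{\mathcal{L}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}
\title[Failure of effective base point freeness]{On the failure of effective base point freeness in positive characteristic}
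\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14C20, 14G17, 14E05.}
\keywords{Fujita's conjecture, birational geometry, positive characteristic}

\begin{abstract}
We show that Fujita's freeness conjecture fails in positive characteristic, whatever the constant, in the birational class of every smooth projective variety $Y$ of dimension at least four. More precisely, for any $M$ there are a birational morphism $X\to Y$ from a smooth projective variety and an ample divisor $A$ on $X$ such that the linear systems $|K_X+mA|$, for $m\le M$, have a common base point. This base point persists even if one works locally over $Y$. We also find counterexamples among rational threefolds. For surfaces, in contrast, each birational class admits a uniform bound.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n$ and let $A$ be an ample divisor on $X$. A basic problem in birational geometry is to decide for which $m$ the adjoint system $|K_X+mA|$ is free from base points. Fujita \cite{Fujita87} conjectured that $m\ge n+1$ is enough. Over the complex numbers, Angehrn and Siu \cite{AS95} found a bound which is quadratic in $n$, Han \cite{Han26} found a linear one, and a proof of the conjecture has recently been announced in \cite{OAI26}.

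In positive characteristic, the conjecture holds when $A$ is globally generated, by work of Smith \cite{Smith97} and Keeler \cite{Keeler08}. Cascini, Tanaka and Xu \cite{CTX15} adapted the method of Angehrn and Siu to the trace map of Frobenius and deduced a number of non-effective results. As they explain, their technique grew out of an attempt at Fujita's conjecture. The conjecture itself was later disproved by Gu, Zhang and Zhang \cite{GZZ22}.

The counterexamples of \cite{GZZ22} are birationally very special: they are uniruled surfaces of general type, fibred in cuspidal curves over a curve of large genus. Moreover, the conjecture is true for surfaces which are not of general type \cite{SB91,Chen19}. Thus one might hope that it survives, perhaps with a larger constant, for varieties which are rational, or not uniruled, or of Kodaira dimension zero. The purpose of this paper is to show that, from dimension four on, no birational hypothesis of any kind is sufficient.

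\subsection{Arbitrary birational classes}
Our main result is the following.

\begin{thm}\label{t-main}
Let $Y$ be a smooth projective variety of dimension $n\ge 4$ over an algebraically closed field of characteristic $p>0$, and let $M$ be a positive integer. Then there exist a smooth projective variety $X$, a birational morphism $f\colon X\to Y$, an ample Cartier divisor $A$ on $X$ and a closed point $o\in X$ such that, for every integer $0\le m\le M$, the map
$$f^*f_*\MO_X(K_X+mA)\to \MO_X(K_X+mA)$$
is not surjective at $o$. In particular, $o$ is a base point of $|K_X+mA|$.
\end{thm}

For example, $Y$ may be a projective space, an ordinary abelian variety or a product of curves. The theorem also shows that the relative version of Fujita's conjecture fails for birational morphisms between smooth varieties. A related phenomenon, the failure of a relative vanishing theorem on a blow-up of $\bA^4$, appears in \cite[Example 5.1]{Lip26}.

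Taking $L=MA$, we see that the numerical criterion of Angehrn and Siu cannot be recovered by enlarging its constants, even within a single birational class:

\begin{cor}\label{c-main}
Let $Y$ and $M$ be as in Theorem \ref{t-main}. Then there exist a smooth projective variety $X$ birational to $Y$ and an ample Cartier divisor $L$ on $X$ such that $L^{\dim Z}\cdot Z\ge M^{\dim Z}$ for every subvariety $Z\subseteq X$, and $|K_X+L|$ has a base point.
\end{cor}

The base point comes from a surface $S\subseteq X$. This surface is a variant of those of Raynaud \cite{Raynaud78}, Mukai \cite{Mukai13} and Gu, Zhang and Zhang \cite{GZZ22}, and it carries an ample divisor $H$ such that $|K_S+jH|$ has a base point for all $j$ in a long interval. It is easy to embed $S$ in a blow-up of $Y$. The difficulty is that the base point only survives if both the determinant of the conormal bundle of $S$ and the restriction of $A$ to $S$ are small multiples of $H$. A naive embedding gives no control on either.

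We obtain this control in three steps. First, we choose $S$ so that a cyclic quotient of $S\times\bP^1$ is rational, and we use this to place $S$, with a small normal bundle, over the origin in a modification of $\bA^4$ (Subsection \ref{s-model}). Second, we pull this modification back to $Y$. Neither generic smoothness nor resolution of singularities is available here. However, the modification is equivariant for a torus of dimension two and is non-trivial over only finitely many orbits, and this is enough to keep the singularities toric. Third, we blow up a curve on $S$, after which $H$ extends to an ample divisor (Subsection \ref{s-ample}). Theorem \ref{t-main} is proven in Section \ref{s-proof}.

\subsection{Surfaces and threefolds}
A simpler version of the construction works in dimension three.

\begin{thm}\label{t-three}
Over any algebraically closed field of characteristic $p>0$ and for any positive integer $M$, there exist a smooth projective rational threefold $X$ and an ample Cartier divisor $A$ on $X$ such that the linear systems $|K_X+mA|$, for $0\le m\le M$, have a common base point.
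\end{thm}

Nothing of this kind happens for surfaces. The next statement follows directly from Koseki's version of the Bogomolov inequality \cite{Koseki20} by Reider's argument \cite{Reider88}, and we include it only for comparison.

\begin{prop}\label{p-two}
For any birational class of surfaces over an algebraically closed field of characteristic $p>0$, there exists $m_0$ such that $|K_X+mA|$ is base point free for every smooth projective surface $X$ in this class, every ample Cartier divisor $A$ on $X$ and every $m\ge m_0$.
\end{prop}

Theorem \ref{t-three} and Proposition \ref{p-two} are proven in Section \ref{s-low}.

\begin{rem}
Our results concern only the effective side of base point freeness. They say nothing about the semiampleness of nef adjoint divisors or about abundance, which are the larger problems behind \cite{CTX15}. We also do not know whether Theorem \ref{t-main} holds for $n=3$, and we do not answer the question, raised in \cite{GZZ22}, of whether $|K_X+mA|$ is birational for some $m$ bounded in terms of $n$ and $p$.
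\end{rem}

\section{Preliminary results}

\subsection{Notation and conventions}
The ground field $k$ is algebraically closed of characteristic $p>0$. Varieties are integral, points are closed points, and \emph{snc} stands for simple normal crossings. If $\MN$ is a locally free sheaf, then $\Tot(\MN)$ is the vector bundle whose sheaf of sections is $\MN$, and $\bP(\MN)$ is the bundle of rank one quotients of $\MN$. We often use the same symbol for a divisor and for its pull-back.

A normal variety is \emph{locally toric} if it is, \'etale locally, isomorphic to a toric variety. No compatibility between the local toric structures is required.

Two closed embeddings $S\subseteq X$ and $S\subseteq X'$ have a \emph{common \'etale neighbourhood} if there are a closed embedding $S\subseteq X''$ and \'etale morphisms $X\leftarrow X''\to X'$ which are the identity on $S$ and under which the inverse image of $S$ is $S$. This is an equivalence relation.

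\subsection{Preliminaries}
We need resolution of singularities in two special situations. The first one is due to W{\l}odarczyk.

\begin{thm}[{\cite[Theorem 7.17.1]{Wlo22}}]\label{t-toric}
Let $X_0$ be a locally toric variety. Then there is a projective birational morphism $X\to X_0$ from a smooth variety, which is a composition of normalised blow-ups with centres lying over the singular locus of $X_0$.
\end{thm}

In particular, $X\to X_0$ admits a relatively ample Cartier divisor supported over the singular locus. The second situation is handled in the same way as the canonical resolution of a double cover of a surface.

\begin{lem}\label{l-node}
Let $S$ be a smooth projective surface, let $Z\ge 0$ be a divisor on $S$ defined by a section $\eta$ of $\MO_S(Z)$, and let $\Lambda\to S$ be a smooth projective morphism. Let $\ML_1$ and $\ML_2$ be line bundles on $\Lambda$ whose product is the pull-back of $\MO_S(Z)$, and let
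$$Q=\{\alpha\beta=\eta\}\subseteq \Tot(\ML_1\oplus\ML_2),$$
where $\alpha$ and $\beta$ are the tautological sections. Then $Q$ can be made smooth by a sequence of blow-ups with centres lying over $\{\alpha=\beta=0\}$.
\end{lem}

\begin{proof}
If $Z$ is smooth or empty, then $Q$ is smooth. In general, let $C\subseteq S$ be a point or a smooth curve along which $Z$ has multiplicity at least two, and blow up the part of $\{\alpha=\beta=0\}$ which lies over $C$. In the chart where $\alpha$ generates the exceptional ideal, the strict transform of $Q$ has equation $\beta/\alpha=\eta/\alpha^2$. Here $\beta/\alpha$ is a coordinate and $\eta/\alpha^2$ is a regular function of the other coordinates, so the strict transform is smooth. The same holds for $\beta$. The remaining charts form a hypersurface of the same type as $Q$, in which $S$ is replaced by its blow-up $\sigma\colon S_1\to S$ along $C$ and $Z$ is replaced by $\sigma^*Z-2\sigma^{-1}(C)$.

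It is therefore enough to make $Z$ smooth by such operations. We first blow up points until every irreducible component of $Z$ is smooth. Blowing up a component lowers its coefficient by two, so from now on we can keep $Z$ reduced after each step. Blowing up a point where two components are tangent lowers the largest order of tangency at that point, so we may assume that any two components meet transversally. After blowing up all the singular points once more, $Z$ has only nodes. Finally, blowing up a node separates the two branches, and the exceptional curve has coefficient zero.
\end{proof}

\subsection{A generalised Raynaud surface}\label{s-surface}
The surfaces below belong to the same family as those of \cite{Raynaud78,Mukai13}. The use of a high power of Frobenius, and the idea of finding a base point on the curve of cusps, are due to \cite{GZZ22}. We choose the parameters differently, in order to obtain a large cyclic group of automorphisms and a base point which is common to many adjoint systems.

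\begin{notation}\label{n-q}
Let $q>1$ be a power of $p$, and let
$$r=2q^2-1,\qquad N=qr-1,\qquad \ell=(q-1)r-2.$$
Then $N\equiv \ell\equiv -1 \pmod q$ and $(q-1)N=q\ell+q+1$.
\end{notation}

\begin{say}
Let $B$ be the smooth projective model of the smooth affine curve
$$B^\circ=\{y^q-y=x^N\}\subseteq \bA^2.$$
The map $x\colon B^\circ\to\bA^1$ is \'etale. The complement of $B^\circ$ is a single point $\infty$, at which $x$ and $y$ have poles of order $q$ and $N$. Hence $\tau=y/x^r$ is a local parameter at $\infty$, and it is a unit on $B^\circ\setminus\{x=0\}$. We have
$$x-\tau^{-q}=x(1-x^Ny^{-q})=xy^{1-q},$$
and this function has order $q\ell+1$ at $\infty$. Thus $x_1=\tau^{-q\ell}(x-\tau^{-q})$ is regular on $B'=B\setminus\{x=0\}$ and is a local parameter at $\infty$.

We define a proper morphism $S\to B$ by gluing the hypersurfaces
$$\{z^\ell=w^q-xu^{q\ell}\}\subseteq B^\circ\times\bP(1,q,\ell),\qquad \{z_1^\ell=w_1^q-x_1u^{q\ell}\}\subseteq B'\times\bP(1,q,\ell),$$
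where $u,z,w$ have degrees $1,q,\ell$, according to the rule
$$z=\tau^qz_1,\qquad w=\tau^{-1}u^\ell+\tau^\ell w_1.$$
Its fibres are integral. Along $E=\{u=0\}$ the morphism $S\to B$ is smooth, and $E$ is a section. From now on we set $u=1$, so that $z$ and $w$ are rational functions with poles of order $q$ and $\ell$ along $E$.

Let $F$ be the fibre over $\infty$ and let $S^\circ=S\setminus(E\cup F)$. The equations show that $z,w$ are \'etale coordinates on $S^\circ$, and that $z_1,w_1$ are \'etale coordinates along $F\setminus E$. Therefore $S$ is a smooth projective surface. Let $\Sigma$ be the curve defined by $z=0$ in the first chart and by $z_1=0$ in the second. It is smooth and disjoint from $E$, and it meets $F$ in a single point $o$.

Since $\dv(z)=\Sigma+qF-qE$, we have $E^2=1$. Thus $E$ and $F$ are nef, and
$$H=E+qF$$
is ample by the Nakai--Moishezon criterion.

The form $dz\wedge dw$ has no zeros on $S^\circ$. Since $dx=-\ell z^{\ell-1}dz$, it is a constant multiple of $z^{1-\ell}dx\wedge dw$, which has order $q(\ell-1)-\ell-1$ along $E$. Since $d\tau$, $dx_1$ and $dz_1$ are proportional, we also have $dz\wedge dw=\tau^{q+\ell}dz_1\wedge dw_1$. Hence we may take
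\begin{equation}\label{e-K}
K_S=(q\ell-q-\ell-1)E+(q+\ell)F.
\end{equation}
\end{say}

\begin{prop}\label{p-base}
For every integer $0\le j\le q$, the point $o$ is a base point of $|K_S+jH|$.
\end{prop}

\begin{proof}
Let $a=q+\ell+jq$. Then $a\equiv-1\pmod q$, and $a<N$ because $N-\ell=2q^2>q+jq$. By \eqref{e-K}, a section of $\MO_S(K_S+jH)$ is a regular function $\Phi$ on $S^\circ$ whose pole has order less than $(q-1)\ell$ along $E$ and at most $a$ along $F$.

The ring $\MO(S^\circ)$ is free over $\MO(B^\circ)$, with basis $w^iz^h$ for $0\le i<q$ and $h\ge 0$. These elements have poles of pairwise distinct orders $i\ell+hq$ along $E$. Hence $\Phi$ only involves those with $i\le q-2$.

We restrict $\Phi$ to $\Sigma^\circ=\Sigma\setminus\{o\}$. There $x=w^q$, and the monomials $w^by^c$, for $b\ge 0$ and $0\le c<q$, form a basis of $\MO(\Sigma^\circ)$ over $k$. By the previous paragraph, $\Phi|_\Sigma$ involves no monomial with $b\equiv-1\pmod q$. In particular,
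\begin{equation}\label{e-coeff}
\text{the coefficient of $w^a$ in $\Phi|_\Sigma$, in the basis $\{w^by^c\}$, is zero.}
\end{equation}

Let $v=y-w^N\in\MO(\Sigma^\circ)$, so that $v^q=y$. The monomials $w^bv^c$, for $b\ge0$ and $0\le c<q$, form a second basis. On $\Sigma$ we have $\ord_o\tau=q$, and therefore $\ord_ow=-q$ and $\ord_ov=-N$. So the elements of the second basis have poles of pairwise distinct orders $qb+Nc$ at $o$.

Assume that our section does not vanish at $o$. Then $\tau^a\Phi$ is a unit at $o$, so $\Phi|_\Sigma$ has a pole of order exactly $qa$. Hence the coefficient of $w^a$ in the second basis is not zero. Now expand $w^bv^c=w^b(y-w^N)^c$ in the first basis. If $c\ge1$, the only term not involving $y$ is $\pm w^{b+cN}$, and $b+cN>a$. Thus the coefficient of $w^a$ is the same in both bases, contradicting \eqref{e-coeff}.
\end{proof}

\section{Creating base points}

In this section $S$ and $H$ are as in Subsection \ref{s-surface}. In Subsection \ref{s-ample}, we explain how to pass from a variety containing $S$ as a fibre to a counterexample. In Subsection \ref{s-model}, we find such a fibre in a modification of $\bA^4$.

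\subsection{Extending the polarisation}\label{s-ample}

\begin{defn}\label{d-fibre}
Let $\MN$ be a locally free sheaf on $S$. A projective variety $X$ has a \emph{fibre of type $\MN$} if there is a closed embedding $S\subseteq X$ such that
\begin{enumerate}
\item $S$ is, as a set, a fibre of a morphism $\varphi\colon X\to \overline X$ to a projective variety,
\item there is an ample Cartier divisor $A_0$ on $X$ with $A_0|_S\sim bH$ for some integer $b>0$, and
\item $S\subseteq X$ and the zero section of $\Tot(\MN)$ have a common \'etale neighbourhood.
\end{enumerate}
\end{defn}

\begin{rem}\label{r-fibre}
Condition (3) implies that $X$ is smooth along $S$. Hence, if a locally toric projective variety has a fibre of type $\MN$, then so does the resolution given by Theorem \ref{t-toric}.
\end{rem}

We have no control on $b$. The next result removes it, at a cost to the canonical divisor which depends only on the dimension.

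\begin{prop}\label{p-ample}
Let $X$ be a smooth projective variety of dimension $n\ge3$ with a fibre $S$ of type $\MN=\bigoplus_{i=1}^{n-2}\MO_S(-c_iH)$, where $c_i\ge0$. Then there exist a birational morphism $X'\to X$ from a smooth projective variety, a surface $S'\subseteq X'$ mapping isomorphically onto $S$, and an ample Cartier divisor $A$ on $X'$ such that
$$A|_{S'}\sim H\qquad\text{and}\qquad K_{X'}|_{S'}\sim K_S+\Big(n-2+\sum c_i\Big)H.$$
\end{prop}

\begin{proof}
Let $Z\subseteq S$ be the effective divisor $H$, regarded as a closed subscheme of $X$. Let $\pi\colon X_1\to X$ be the blow-up of $Z$, let $G$ be its exceptional Cartier divisor, and let $S'$ be the strict transform of $S$.

We first describe this blow-up for $\Tot(\MN)$ in place of $X$. The ideal of $Z$ is locally generated by the fibre coordinates $u_1,\dots,u_{n-2}$ and an equation $\eta$ of $H$. The open set where $\eta$ generates the exceptional ideal is $\Tot(\MN(-H))$, and $S'$ is its zero section. The complement of $S'$ is the open set where the $u_i$ generate the exceptional ideal. It is the hypersurface
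$$\{\alpha\beta=\eta\}\subseteq \Tot\big(\MO_\Lambda(-1)\oplus\MO_\Lambda(1)(H)\big),\qquad \Lambda=\bP(\MN^*).$$
The locus $\{\alpha=\beta=0\}$ is projective, lies over $S$ and is disjoint from $S'$. By Lemma \ref{l-node}, the singularities are resolved by blow-ups with centres over this locus.

Since these centres lie over $S$, we can transfer them to $X_1$ through the common \'etale neighbourhood. We obtain a projective resolution $\rho\colon X'\to X_1$ which is an isomorphism near $S'$ and outside $G$, together with a $\rho$-ample Cartier divisor $\Gamma$ whose support is contained in $\rho^{-1}(G)$ and is disjoint from $S'$. The normal bundle of $S'$ in $X'$ is $\MN(-H)$, so the formula for $K_{X'}|_{S'}$ follows by adjunction.

Let $P=\pi^*A_0-bG$. Since $G|_{S'}\sim H$, we have $P|_{S'}\sim0$. The conormal bundle of $Z$ is $(\MN^*\oplus\MO_S(-H))|_Z$. Hence
$$G\simeq\bP\big((\MN^*(H)\oplus\MO_S)|_Z\big),$$
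and $P|_G$ is $b$ times the tautological divisor. As $\MN^*(H)$ is a sum of ample line bundles, $P|_G$ is semiample, and the only curves contracted by the associated morphism $\psi$ are those in the section $G\cap S'$ defined by the quotient $\MO_Z$.

It follows that each connected component of a fibre of $\psi\circ\rho$ on $\rho^{-1}(G)$ is either $G\cap S'$ or a fibre of $\rho$. The divisor $\rho^*G+\Gamma$ is ample on both. Thus, for $c\gg0$, the divisor
$$A'=\rho^*(cP+G)+\Gamma$$
is ample on $\rho^{-1}(G)$. It restricts to $H$ on $S'$, and it agrees with $cA_0$ over $X\setminus S$. Since the inverse image of $S$ in $X'$ is $S'\cup\rho^{-1}(G)$, we conclude that $A'$ is ample on every fibre of $X'\to\overline X$. Adding to $A'$ the pull-back of a sufficiently ample divisor on $\overline X$ gives the required divisor $A$.
\end{proof}

\subsection{A modification of affine space}\label{s-model}

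\begin{say}\label{s-action}
Let $d=\ell N(q-1)$, which is prime to $p$, and let $\mu$ be the group of $d$-th roots of unity. Let $\zeta$ be a coordinate on $\bP^1$. An element $\varepsilon\in\mu$ acts on $S\times\bP^1$ by
$$(x,y,z,w,\zeta)\mapsto(\varepsilon^{q\ell}x,\ \varepsilon^{\ell N}y,\ \varepsilon^qz,\ \varepsilon^\ell w,\ \varepsilon^{-1}\zeta).$$
This action is regular, because it multiplies $\tau^{-1}$ by $\varepsilon^\ell$ and hence is diagonal in the second chart as well. It preserves $E$ and $F$. The functions
$$\bar y=y\zeta^{\ell N},\qquad\bar z=z\zeta^q,\qquad\bar w=w\zeta^\ell$$
are invariant, and the equations of $B$ and $S$ give
\begin{equation}\label{e-zeta}
\zeta^d\,\bar y=\bar y^{\,q}-(\bar w^{\,q}-\bar z^{\,\ell})^N.
\end{equation}
The function field of $S\times\bP^1$ is generated by $\zeta$ over $k(\bar y,\bar z,\bar w)$. By \eqref{e-zeta}, this extension has degree at most $d$. Since $\mu$ acts faithfully, we obtain
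\begin{equation}\label{e-rational}
k(S\times\bP^1)^\mu=k(\bar y,\bar z,\bar w).
\end{equation}
\end{say}

\begin{notation}\label{n-W}
We compactify $\Tot(\MO_S(-H))$ to the $\bP^1$-bundle $\bP(\MO_S\oplus\MO_S(H))$, and we let
$$U=\Tot(\MO_S(-H))\times\bG_m\ \subseteq\ W=\bP(\MO_S\oplus\MO_S(H))\times\bP^1.$$
Let $\Delta$ be the reduced divisor $W\setminus U$. We embed $S$ in $U$ as the zero section over $\zeta=1$. Then $\Delta+H$ is ample, $\Delta$ is semiample, and $S$ is a fibre of the morphism defined by $\Delta$.

Let $s$ be the function on $U$ given by the inclusion $\MO_S(-H)\subseteq\MO_S$. If $\eta$ is a local equation of $H$, then $s/\eta$ is a fibre coordinate. We lift the action of $\mu$ to $W$ so that $s$ is invariant. The action is free on $U$, and $S$ embeds in $U/\mu$. The torus $\bT=\bG_m^2$ acts on $W$ by scaling $\zeta$ and $s$, and it commutes with $\mu$.

Fix a multiple $\kappa>N$ of $p$, and consider the $\mu$-invariant functions
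$$g_0=s,\qquad g_1=\bar ys^{\kappa},\qquad g_2=\bar zs^{\kappa+1},\qquad g_3=\bar ws^{\kappa+1}.$$
The poles of $y,z,w$ on $S$ are contained in $E\cup F$ and have order at most $N$. So the $g_i$ are regular on $U$, and they vanish on $S$. By \eqref{e-rational}, they define a birational morphism $U/\mu\to\bA^4$, and we regard them as the coordinates of $\bA^4$. Their weights under $\bT$ are
\begin{equation}\label{e-weights}
(0,1),\qquad(\ell N,\kappa),\qquad(q,\kappa+1),\qquad(\ell,\kappa+1).
\end{equation}
Modulo $p$, these are $(0,1)$, $(1,0)$, $(0,1)$ and $(-1,1)$. Thus any two of the weights are linearly independent over $\mathbb Q$, and they remain so modulo $p$, except for the weights of $g_0$ and $g_2$. Because of this exception, the orbit
$$O=\{g_1=g_3=0,\ g_0g_2\ne0\}\subseteq\bA^4$$
needs separate treatment.
\end{notation}

\begin{prop}\label{p-model}
The morphism $U/\mu\to\bA^4$ extends to a $\bT$-equivariant projective birational morphism $g\colon V\to\bA^4$, where $V$ contains $U/\mu$ as an open subset, such that
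\begin{enumerate}
\item $V$ is locally toric,
\item over a neighbourhood of $O$, the morphism $g$ is the normalised blow-up of an ideal generated by monomials in $g_1$ and $g_3$,
\item there is a $\bT$-invariant $g$-ample Cartier divisor $A_V$ with $A_V|_S\sim bH$ for some $b>0$, and
\item there is a $\bT$-invariant semiample Cartier divisor $\Delta_V$ such that $S$ is a fibre of the morphism it defines.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D\subseteq S$ be the union of $E$, $F$ and the zeros of $yzw$. The idea is to resolve the singularities of $D$ over the boundary $\Delta$ only, leaving $U$ untouched.

\medskip
\noindent{\bf Step 1: construction of $V$.}
Let $P_0\in S^\circ$ be the point $x=y=z=w=0$. The zero locus of $y$ on $S^\circ$ is the fibre $\{x=y=0,\ z^\ell=w^q\}$. It is smooth and disjoint from $\{zw=0\}$ away from $P_0$. Hence the finite set $\Xi$ of points at which $D$ is not snc is contained in $E\cup F\cup\{P_0\}$.

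Let $\widetilde S\to S$ be obtained by repeatedly blowing up all the points at which the total transform of $D$ is not snc, and then blowing up once more its nodes over $\Xi\setminus\{P_0\}$. This morphism is $\mu$-equivariant. Over $P_0$ it is the usual resolution of $zw(z^\ell-w^q)$, which is toric in the coordinates $z,w$, and every branch there is $\mu$-invariant. Thus no element of $\mu$ interchanges two branches of the total transform of $D$ through a point of $\widetilde S$.

Let $t$ be a coordinate on $\bA^1$. Let $\MS\to S\times\bA^1$ be obtained by blowing up the same sequence of points on the successive strict transforms of $S\times\{0\}$. Then $\MS$ is a smooth threefold, $\{t=0\}$ has snc support, and the strict transform of $S\times\{0\}$ is $\widetilde S$. By induction on the number of blow-ups, near each point of $\widetilde S$ the threefold $\MS$ is isomorphic over $S$ to an open subset of $\widetilde S\times\bA^1$, in such a way that $t$ is the coordinate of $\bA^1$ times an equation of an exceptional divisor of $\widetilde S\to S$.

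The morphism $\MS\to S\times\bA^1$ is equivariant for $\mu$ and for the scaling of $t$. So it is the blow-up of a $\mu$-invariant ideal of the form $\sum_j\mathfrak a_jt^j$, with $\mathfrak a_j\subseteq\MO_S$, whose zero set is $\Xi\times\{0\}$. Near $P_0$, we may take this ideal to be generated by monomials in $z,w,t$.

Let $C$ be the largest multiplicity of a component of $\dv(t)$ on $\MS$. Fix an integer $e\ge C(\ell N+\kappa+1)$ which is prime to $p$, and let $W_1\to W$ be the blow-up of the ideal
$$\mathfrak b=\sum_j\mathfrak a_j\cdot\MO_W(-je\Delta).$$
Let $W_2$ be the normalisation of the closure in $W_1\times\bA^4$ of the graph of $U\to\bA^4$. Equivalently, $W_2$ is the open subset where the $g_i$ are regular in the normalised blow-up of $W_1$ along the fractional ideal
$$\MI=(1,g_0,g_1,g_2,g_3).$$
The group $\mu\times\bT$ acts on $W_2$, the morphism $W_2\to W$ is an isomorphism over $U$, and $W_2\to\bA^4$ is projective. We define $V=W_2/\mu$.

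Let $G$ be the exceptional Cartier divisor of $W_1\to W$, which is disjoint from $U$. For $c\gg0$, the divisor $c(\Delta+H)-G$ is ample on $W_1$, so its pull-back to $W_2$ is ample over $\bA^4$. Suitable multiples of this divisor and of $\Delta$ descend to $V$, and they satisfy (3) and (4).

\medskip
\noindent{\bf Step 2: proof of (1).}
Since $U/\mu$ is smooth, it is enough to consider a point of $W_2$ lying over $\Delta$. Let $\mu'\subseteq\mu$ be its stabiliser, and choose a local equation $\eta$ of $H$ which is an eigenvector for $\mu'$. Near the image of our point, $W$ is an open subset of $S\times\bA^2$, with fibre coordinates
$$b_1=\zeta^{\pm1},\qquad b_2=(s/\eta)^{\pm1}.$$
The divisor $\Delta$ has a local equation $\delta\in\{b_1,b_2,b_1b_2\}$, all of whose factors vanish at the point. The map to $S\times\bA^1$ given by $t=\delta^e$ is flat there. Therefore $W_1$ is locally the hypersurface
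$$\{t=\delta^e\}\subseteq\MS\times\bA^2.$$
Let $P'\in\MS$ be the image of our point, so that $t(P')=0$.

We claim that there are local coordinates $t_1,t_2,t_3$ at $P'$, which are eigenvectors for $\mu'$, with the following two properties. The function $t$ is a unit times a monomial in the $t_i$. Each $g_i$ is either a unit times a Laurent monomial in $t_1,t_2,t_3,b_1,b_2$, or is integral over the local ring of $W_1$.

Assume first that $P'\in\widetilde S$. Then the union of $\{t=0\}$ and the inverse image of $D$ is snc at $P'$, and $\mu'$ preserves each of its branches. We choose coordinates adapted to these branches. Up to units, $t,y,z,w$ and $\eta$ are Laurent monomials in them, and the claim follows.

Assume now that $P'\notin\widetilde S$. Then $P'$ lies over a point $P\in\Xi$, and every component of $\{t=0\}$ through $P'$ is contracted to $P$. These components were created at different stages, so $\mu'$ preserves each of them, and we choose coordinates adapted to them. If $h$ belongs to the maximal ideal $\mathfrak m_P\subseteq\MO_{S,P}$, then $t=\delta^e$ divides $h^C$. By the choice of $e$, it follows that
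$$h\,\delta^{-(\ell N+\kappa+1)}\ \text{ is integral for every }h\in\mathfrak m_P.$$
The functions $y\eta^\kappa$, $z\eta^{\kappa+1}$ and $w\eta^{\kappa+1}$ belong to $\mathfrak m_P$. This holds if $P\in E\cup F$ because $\kappa>N$, and it holds if $P=P_0$ because $y,z,w$ vanish there. Since $\delta\zeta$ and $\delta s/\eta$ are regular, we conclude that $g_1$, $g_2$ and $g_3$ are integral. If $P\in E\cup F$, then $\eta\in\mathfrak m_P$ and $g_0$ is integral as well. If $P=P_0$, then $g_0$ is a unit times $b_2^{\pm1}$. This proves the claim.

Omitting from $\MI$ those $g_i$ which are integral does not change its normalised blow-up. The unit which appears in the expression of $t$ is an eigenvector which does not vanish at a fixed point, so it is $\mu'$-invariant. As $e$ is prime to $p$, this unit has an invariant $e$-th root \'etale locally, which we absorb into one of the factors of $\delta$.

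Thus, \'etale locally and $\mu'$-equivariantly, $W_2$ is the normalised blow-up of a monomial fractional ideal on a reduced binomial hypersurface
$$\{t_1^{m_1}t_2^{m_2}t_3^{m_3}=\delta^e\}\subseteq\bA^5,$$
on which $\mu'$ acts diagonally. This normalised blow-up is a disjoint union of toric varieties. The group $\mu'$ preserves the component containing our point, and acts on it through its torus. The quotient is again toric, and (1) follows.

\medskip
\noindent{\bf Step 3: proof of (2).}
Let $\Omega\subseteq\bA^4$ be the open set on which $g_0$, $g_2$ and the right hand side of \eqref{e-zeta} are invertible. It contains $O$. On $\Omega$, the function $\bar z$ is a unit, and $\bar y$ and $\bar w$ are unit multiples of $g_1$ and $g_3$. Let $\xi=\zeta^{-1}$. By \eqref{e-zeta}, $\xi^d$ is a unit multiple of $g_1$. Adjoining $\xi$ therefore gives a smooth cyclic cover $\widetilde\Omega\to\Omega$, which is the normalisation of $\Omega$ in $k(W)$.

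On $\widetilde\Omega$ the function $s$ is a unit, and the functions
$$y=\bar y\xi^{\ell N},\qquad z=\bar z\xi^q,\qquad w=\bar w\xi^\ell$$
are regular. So we have a morphism $\widetilde\Omega\to W$. The pull-back of $\Delta$ is $\{\xi=0\}$, and its image in $S$ is $P_0$. It follows that $\mathfrak b\cdot\MO_{\widetilde\Omega}$ is generated by monomials in $\xi$ and $g_3$, and the inverse image of $\Omega$ in $W_2$ is the normalised blow-up of this ideal.

Replacing the generators by their $d$-th powers does not change the normalised blow-up. Up to units, these powers are monomials in $g_1$ and $g_3$. Taking the quotient by $\mu$, we obtain (2).
\end{proof}

\section{Proof of Theorem \ref{t-main}}\label{s-proof}

We now move the modification $V\to\bA^4$ to an arbitrary variety.

\begin{prop}\label{p-move}
Let $Y$ be a smooth projective variety of dimension $n\ge4$. Then there is a birational morphism $X_0\to Y$ from a locally toric projective variety which has a fibre $S$ of type $\MO_S(-H)\oplus\MO_S^{\oplus(n-3)}$, and which contracts $S$ to a point.
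\end{prop}

\begin{proof}
Let $g\colon V\to\bA^4$ be as in Proposition \ref{p-model}, and let $R\subseteq\bA^4$ be the closed subset over which $g$ is not an isomorphism. It is $\bT$-invariant and has dimension at most two. By \eqref{e-weights}, every point outside the coordinate axes has an orbit of dimension two. Hence $R$ is a finite union of orbits.

Let $\ML$ be a very ample line bundle on $Y$, and let $a=(a_0,a_1,a_2,a_3)$ be a general section of
$$\ML\oplus\ML^{\kappa}\oplus\ML^{\kappa+1}\oplus\ML^{\kappa+1}.$$
Wherever $\ML$ is trivialised, $a$ is a morphism to $\bA^4$. A change of trivialisation modifies it by the action of the second factor of $\bT$. Thus the local fibre products $Y\times_{\bA^4}V$ glue to a scheme $X_0$ over $Y$. The invariant divisors $A_V$ and $\Delta_V$ define line bundles on $X_0$ which are, respectively, ample and semiample over $Y$. In particular $X_0$ is projective.

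If $O'$ is an orbit of codimension $c$, then the $1$-jets at a point of $Y$ which meet $O'$ non-transversally form a subset of codimension $c+(n-c+1)=n+1$. Since $\ML$ is very ample, every $1$-jet is realised by a global section. Hence we may assume that $a$ is transversal to each of the finitely many orbits in $R\cup O\cup\{0\}$.

We check that $X_0$ is locally toric over a given point $P\in Y$. If $a(P)\notin R$, then $X_0\to Y$ is an isomorphism near $P$. If $a(P)\in O$, then $(a_1,a_3)\colon Y\to\bA^2$ is smooth at $P$. By Proposition \ref{p-model}(2), $X_0$ is locally the pull-back of a toric surface under this map, and we are done.

In the remaining case, let $O'\neq O$ be the orbit of $a(P)$. The weights of the non-zero coordinates of $a(P)$ have the same rank over $\mathbb Q$ and modulo $p$. So the differential of the orbit map $\bT\to O'$ is surjective. By transversality, $T_PY$ surjects onto the normal space of $O'$. The kernel has dimension $n-4+\dim O'\ge\dim O'$. Therefore we can choose a morphism $\theta$ from a neighbourhood of $P$ to $\bT$, with $\theta(P)=1$ and with a suitable differential, such that the map $\theta\cdot a$ to $\bA^4$ is smooth at $P$. Since $g$ is $\bT$-equivariant, the pull-backs of $V$ under $a$ and under $\theta\cdot a$ are isomorphic. Thus $X_0$ is locally smooth over $V$, and so it is locally toric by Proposition \ref{p-model}(1).

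In each case, the part of $X_0$ lying over $a^{-1}(R)$ is nowhere dense. Hence $X_0$ is a variety and $X_0\to Y$ is birational.

Since $n\ge4$ and $\ML$ is ample, there is a point $P\in Y$ with $a(P)=0$. The map $a$ is smooth at $P$, so we can complete it to an \'etale map to $\bA^4\times\bA^{n-4}$. This identifies the fibre of $X_0$ over $P$ with $g^{-1}(0)$, which contains $S$. It also shows that $S\subseteq X_0$ has a common \'etale neighbourhood with $S\times\{0\}\subseteq(U/\mu)\times\bA^{n-4}$, and hence with the zero section of $\Tot(\MO_S(-H)\oplus\MO_S^{\oplus(n-3)})$. This is condition (3) of Definition \ref{d-fibre}.

Finally, twist the line bundles defined by $A_V$ and $\Delta_V$ by the pull-back of a large power of $\ML$. The first one becomes ample, and gives condition (2). The second one becomes semiample, and by Proposition \ref{p-model}(4) the surface $S$ is a fibre of the associated morphism. This is condition (1).
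\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Choose a power $q$ of $p$ with $q\ge M+n-1$, and let $S$, $H$ and $o$ be as in Subsection \ref{s-surface}. We apply Proposition \ref{p-move}, resolve the singularities of $X_0$ as in Remark \ref{r-fibre}, and then apply Proposition \ref{p-ample}. We obtain a birational morphism $f\colon X\to Y$ from a smooth projective variety, an embedding of $S$ in a fibre of $f$, and an ample Cartier divisor $A$ on $X$ such that
$$(K_X+mA)|_S\sim K_S+(m+n-1)H.$$
Let $0\le m\le M$. Any section of $\MO_X(K_X+mA)$ defined on a neighbourhood of the fibre containing $S$ restricts to a global section on $S$. Since $m+n-1\le q$, it vanishes at $o$ by Proposition \ref{p-base}.
\end{proof}

\section{Surfaces and threefolds}\label{s-low}

\begin{proof}[Proof of Theorem \ref{t-three}]
Choose a power $q$ of $p$ with $q\ge M+1$, and let $X_0=(S\times\bP^1)/\mu$, for the action defined in \ref{s-action}. This threefold is rational by \eqref{e-rational}. It is locally toric, because $\mu$ is cyclic of order prime to $p$.

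The action is free away from $\zeta=0$ and $\zeta=\infty$, and the fibre of $\zeta^d\colon X_0\to\bP^1$ over $1$ is isomorphic to $S$. A multiple of the ample invariant divisor $H\times\bP^1+S\times\{\infty\}$ descends to $X_0$. Thus $X_0$ has a fibre of type $\MO_S$.

By Remark \ref{r-fibre} and Proposition \ref{p-ample}, there are a smooth projective threefold $X$ birational to $X_0$, an embedding $S\subseteq X$ and an ample Cartier divisor $A$ with
$$(K_X+mA)|_S\sim K_S+(m+1)H.$$
We conclude by Proposition \ref{p-base}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-two}]
By \cite[Theorem 3.5]{Koseki20}, there is a constant $C\ge0$, depending only on the birational class, such that $4c_2(\mathcal E)-c_1(\mathcal E)^2\ge-C$ for every slope semistable vector bundle $\mathcal E$ of rank two on any smooth projective surface in this class.

Let $m$ be a positive integer with $m^2>C+4$, and assume that $P\in X$ is a base point of $|K_X+mA|$. The Serre construction gives a locally free extension
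$$0\to\MO_X\to\mathcal E\to\mathfrak m_P\otimes\MO_X(mA)\to0.$$
Since $4c_2(\mathcal E)-c_1(\mathcal E)^2=4-m^2A^2<-C$, the bundle $\mathcal E$ is not semistable with respect to $A$. A saturated destabilising subsheaf has the form $\MO_X(mA-D)$, where $D$ is an effective divisor through $P$ with $2A\cdot D<mA^2$. By the Hodge index theorem,
$$1=c_2(\mathcal E)\ge(mA-D)\cdot D\ge(A\cdot D)\Big(m-\frac{A\cdot D}{A^2}\Big)>\frac m2.$$
This is impossible, since $m>2$.
\end{proof}

\begin{thebibliography}{GZZ22}

\bibitem[AS95]{AS95}
U. Angehrn and Y.-T. Siu, \emph{Effective freeness and point separation for adjoint bundles}, Invent. Math. \textbf{122} (1995), 291--308.

\bibitem[CTX15]{CTX15}
P. Cascini, H. Tanaka and C. Xu, \emph{On base point freeness in positive characteristic}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{48} (2015), 1239--1272.

\bibitem[Che19]{Chen19}
Y.-A. Chen, \emph{Fujita's conjecture for quasi-elliptic surfaces}, preprint (2019).

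\bibitem[Fuj87]{Fujita87}
T. Fujita, \emph{On polarized manifolds whose adjoint bundles are not semipositive}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math. \textbf{10} (1987), 167--178.

\bibitem[GZZ22]{GZZ22}
Y. Gu, L. Zhang and Y. Zhang, \emph{Counterexamples to Fujita's conjecture on surfaces in positive characteristic}, Adv. Math. \textbf{400} (2022); arXiv:2002.04584.

\bibitem[Han26]{Han26}
J. Han, \emph{A linear bound for Fujita's freeness conjecture}, arXiv:2609.01574.

\bibitem[Kee08]{Keeler08}
D. S. Keeler, \emph{Fujita's conjecture and Frobenius amplitude}, Amer. J. Math. \textbf{130} (2008), 1327--1336.

\bibitem[Kos20]{Koseki20}
N. Koseki, \emph{On the Bogomolov--Gieseker inequality in positive characteristic}, arXiv:2008.09800.

\bibitem[LV26]{Lip26}
\emph{On Lipman's vanishing conjecture}, arXiv:2612.26046.

\bibitem[Muk13]{Mukai13}
S. Mukai, \emph{Counterexamples to Kodaira's vanishing and Yau's inequality in positive characteristics}, Kyoto J. Math. \textbf{53} (2013), 515--532.

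\bibitem[OAI26]{OAI26}
OpenAI, \emph{Fujita's freeness conjecture}, preprint (September 2026), \texttt{github.com/openai/math}.

\bibitem[Ray78]{Raynaud78}
M. Raynaud, \emph{Contre-exemple au ``vanishing theorem'' en caract\'eristique $p>0$}, C. P. Ramanujam---a tribute, Tata Inst. Fund. Res. Studies in Math. \textbf{8} (1978), 273--278.

\bibitem[Rei88]{Reider88}
I. Reider, \emph{Vector bundles of rank $2$ and linear systems on algebraic surfaces}, Ann. of Math. (2) \textbf{127} (1988), 309--316.

\bibitem[SB91]{SB91}
N. I. Shepherd-Barron, \emph{Unstable vector bundles and linear systems on surfaces in characteristic $p$}, Invent. Math. \textbf{106} (1991), 243--262.

\bibitem[Smi97]{Smith97}
K. E. Smith, \emph{Fujita's freeness conjecture in terms of local cohomology}, J. Algebraic Geom. \textbf{6} (1997), 417--429.

\bibitem[W{\l}o22]{Wlo22}
J. W{\l}odarczyk, \emph{Functorial resolution except for toroidal locus. Toroidal compactification}, Adv. Math. \textbf{407} (2022); numbering as in arXiv:2007.13846.

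\end{thebibliography}

\end{document}
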